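\documentclass[12pt,reqno]{article}

\title{Integral Tests for the Growth of the\\ Uniform Infinite Planar Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\barB}{{\overline{B}}}
\newcommand{\D}{\partial}
\newcommand{\one}{{\bf 1}}
\newcommand{\io}{\ \textrm{ i.o.}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\note}{{\noindent \bf Note.\ }}

\begin{document}
\maketitle

\begin{abstract}
Angel showed that, up to powers of $\log r$, the ball of radius $r$ in the
uniform infinite planar triangulation (UIPT) and its hull a.s.\ have volume
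$r^4$, and the boundary of the hull has length $r^2$. Each of these six upper
and lower bounds is replaced here by a necessary and sufficient integral test.

Four of the tests are of Kolmogorov--Erd\H{o}s or Chung type. They identify the
constant in a law of the iterated logarithm together with its corrections of
every order. The results hold for triangulations of types I, II and III.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

The UIPT is the local limit of uniform triangulations of the sphere,
constructed by Angel and Schramm \cite{AS}. The first rigorous information on
its growth came from Angel's analysis of the peeling process \cite{A}. He
proved that for every $\ep>0$, a.s.\ for all large $r$,
\begin{align*}
r^4\log^{-32/3-\ep}r &\le |\barB_r| \le r^4\log^{6+\ep}r,\\
r^4\log^{-33/2-\ep}r &\le |B_r| \le r^4\log^{6+\ep}r,\\
r^2\log^{-6-\ep}r &\le |\D\barB_r| = O(r^2\log^3r),
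\end{align*}
where $B_r$ is the ball and $\barB_r$ is its hull. He did not expect these
powers to be optimal.

The typical behavior has since become well understood. Krikun \cite{Kr} related
the boundaries of the hulls to a branching process and found their limit law.
Curien and Le Gall \cite{CLG1,CLG2} obtained the joint scaling limit of
$|\D\barB_r|$ and $|\barB_r|$. M\'enard \cite{M} computed the generating
function of $|\barB_r|$, and Budzinski \cite{Bu1} proved convergence of the
type I UIPT to the Brownian plane.

There are also almost sure results in the continuum. Le Gall \cite{LG1} showed
that the volume measure of the Brownian sphere is a multiple of the Hausdorff
measure with gauge $r^4\log\log(1/r)$. Riera \cite{R} gave logarithmic bounds
for hull volumes in the Brownian plane, in which the exponent $2/3$ seen below
already appears. Kyprianou and Pardo \cite{KP} studied the envelopes of time
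reversed stable branching processes, which include the scaling limit of
$|\D\barB_r|$, and proved a law of the iterated logarithm for them. Such
results do not pass to the UIPT through convergence in law, and we know of no
published improvement of Angel's bounds for the UIPT itself.

For Brownian motion, the final form of the law of the iterated logarithm is an
integral test \cite{Er,Ch}, which decides for each monotone function whether it
is crossed infinitely often. We prove such tests for all three quantities, from
above and from below. The exponential rates of the tails are not enough for
this. One needs the tails up to constant factors, and also the range of radii
over which an exceptional value persists.

\medskip

The paper is arranged as follows. Section~\ref{sec:pieces} cuts the UIPT into
independent pieces, and Section~\ref{sec:tests} reduces the tests to estimates
on Laplace transforms. Sections~\ref{sec:boundary} and \ref{sec:hull} treat the
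boundary and the hull. The ball is harder. We study a nonlinear difference
equation in Section~\ref{sec:equation} and apply it to the ball in
Section~\ref{sec:ball}. All of this is done for type I, and
Section~\ref{sec:types} passes to the other types.

\medskip

On notation: $c,C$ are positive constants which may change from line to line,
$a\asymp b$ means $cb\le a\le Cb$, and i.o.\ stands for ``for infinitely many
integers $r$''.

\subsection{Main Results}

Triangulations of type I may have loops and multiple edges, those of type II
have no loops, and those of type III have neither. The setting of \cite{A} is
type II. Put $\nu=1,2,4$ for types I, II, III respectively, and
\[
\beta=\frac{\Gamma(1/4)^8}{512\pi^2}.
\]
The ball $B_r$ is the union of the triangles with a vertex at distance less
than $r$ from the root vertex. The hull $\barB_r$ is obtained by adding the
finite components of the complement, and its boundary $\D\barB_r$ is a simple
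cycle. We write $|\cdot|$ for the number of vertices.

Below, $f:[1,\infty)\to[1,\infty)$ is any non-decreasing function. Each
equivalence means that the event has probability 1 if the series diverges and
probability 0 if it converges.

\begin{thm}\label{thm:hull}
The volume of the hull satisfies
\begin{align}
|\barB_r|>r^4f(r)\io &\iff \sum_r\frac1{rf(r)^{3/2}}=\infty, \tag{i}\\
|\barB_r|<\frac{81}{8\nu}\,\frac{r^4}{f(r)^3}\io
  &\iff \sum_r\frac{f(r)^{1/2}}r\,e^{-f(r)}=\infty. \tag{ii}
\end{align}
\end{thm}

\begin{thm}\label{thm:ball}
The volume of the ball satisfies
\begin{align}
|B_r|>\frac{r^4f(r)}{\beta\nu}\io
  &\iff \sum_r\frac{f(r)}r\,e^{-f(r)}=\infty, \tag{i}\\
|B_r|<\frac{81}{8\nu}\,\frac{r^4}{f(r)^3}\io
  &\iff \sum_r\frac{f(r)^{1/2}}r\,e^{-f(r)}=\infty. \tag{ii}
\end{align}
\end{thm}

Thus the ball and the hull have exactly the same lower functions, although
their upper functions are of different orders.

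\begin{thm}\label{thm:boundary}
The boundary of the hull satisfies
\begin{align}
|\D\barB_r|>r^2f(r)\io
  &\iff \sum_r\frac{f(r)^{3/2}}r\,e^{-f(r)}=\infty, \tag{i}\\
|\D\barB_r|<\frac{r^2}{f(r)}\io &\iff \sum_r\frac1{rf(r)}=\infty. \tag{ii}
\end{align}
\end{thm}

For example, the critical power of $\log r$ is $2/3$ in the upper bound for the
hull and $-1$ in the lower bound for the boundary. The other four tests give,
to first order and for type II,
\begin{gather*}
\limsup\frac{|B_r|}{r^4\log\log r}=\frac{256\pi^2}{\Gamma(1/4)^8},\qquad
\limsup\frac{|\D\barB_r|}{r^2\log\log r}=1,\\
\liminf\frac{|B_r|(\log\log r)^3}{r^4}
=\liminf\frac{|\barB_r|(\log\log r)^3}{r^4}=\frac{81}{16}.
\end{gather*}
To second order, take $f(r)=\log\log r+a\log\log\log r$. Then small volumes
occur i.o.\ exactly when $a\le3/2$, large balls when $a\le2$, and long
boundaries when $a\le5/2$.

\subsection{Further Background}

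From here to the end of Section~\ref{sec:ball} the UIPT is of type I.

\subsubsection{The Skeleton}

Let $\rho=1/(12\sqrt3)$. The {\em free} law on triangulations of an $m$-gon
gives probability $\rho^n/Z(m)$ to each one with $n$ inner vertices. A single
edge counts as a triangulation of the 2-gon. Let $I_m$ be the number of inner
vertices under this law. By \cite[Section 2.1 and Lemma 1]{CLG3},
$Z(m)\asymp12^mm^{-5/2}$, $\sum_m12^{1-m}Z(m)=(3-\sqrt3)/6$, and
\begin{equation}\label{eq:free}
\P(I_m>v)\ge cm^3v^{-3/2}\qquad\text{for } v\ge m^2 .
\end{equation}
The numbers $p_n=12^{1-n}\rho Z(n+2)$, $n\ge0$, have generating function
$\phi$, where
\begin{equation}\label{eq:iter}
\phi^{\circ n}(1-u)=1-(u^{-1/2}+n)^{-2},\qquad
(\phi^{\circ n})'(1-u)=(1+n\sqrt u)^{-3}.
\end{equation}

As in \cite{CLG3}, we double the root edge and insert a loop at the root
vertex. This turns the UIPT into a triangulation of a 1-gon, whose boundary we
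call $\D\barB_0$, and does not change the three quantities under study. The
edges of $\D\barB_j$ are said to have {\em level} $j$. The following is
Krikun's decomposition \cite{Kr}, in the form given in \cite{CLG3} and
\cite[Lemma 1]{M}.

\begin{prop}\label{prop:skel}
The edges of levels $0,\dots,R$ form a forest of plane trees, with roots at
level $R$ and children one level below their parent. We list first the tree
containing $\D\barB_0$. An edge $e$ of positive level with $n_e$ children has a
{\em slot}. This is a triangulation of an $(n_e+2)$-gon, bounded by the path of
children of $e$ (the {\em base}) and by two edges to the initial vertex of $e$
(the {\em apex}). Each non-root vertex of $\barB_R$ is the apex or an inner
vertex of exactly one slot.

A given forest with $q+1$ trees has probability
$\binom{q+1/2}{q}\prod_ep_{n_e}$, the product being over edges of positive
level. Given the forest, the slots are independent and free.
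\end{prop}

\subsubsection{The Generating Function of the Hull}

Define
\[
\Phi(z)=\frac{3^{3/2}\cosh z}{(\cosh^2z+2)^{3/2}},\qquad
\Upsilon_k(z)=\frac{\sinh^2k}{\cosh^2k+2}\Big(1+\frac3{\sinh^2z}\Big).
\]
Then $\Phi(z)\asymp e^{-2z}$ for $z\ge0$, and $\Phi(z)=1-z^4/6+O(z^6)$. The
next result is from \cite[Theorem 1 and Section 3]{M}, where the parameter used
is $3/(\cosh^2k+2)$.

\begin{prop}\label{prop:M}
For $\mu>0$ define $k>0$ by $\Phi(k)=e^{-\mu}$, and let
$\hat\phi(x)=\sum_np_nx^n\E e^{-\mu(1+I_{n+2})}$. Then
$\hat\phi(1-\Upsilon_k(z))=1-\Upsilon_k(z+k)$ for $z\ge k$, and
\[
\E e^{-\mu|\barB_r|}=\Phi((r+1)k).
\]
\end{prop}

\subsubsection{Two Classical Facts}

The Kochen--Stone lemma \cite{KS} says that if $\sum\P(A_i)=\infty$ and
$\sum_{i,j\le n}\P(A_i\cap A_j)\le C(\sum_{i\le n}\P(A_i))^2$ for large $n$,
then infinitely many $A_i$ occur with positive probability.

Landau's theorem \cite[Chapter II]{W} says that if $Y\ge0$ and
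$\theta_0=\sup\{\theta:\E e^{\theta Y}<\infty\}$ is finite, then
$\E e^{\theta Y}$ has no analytic continuation to a neighborhood of $\theta_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Independent Pieces}\label{sec:pieces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The ancestors of $\D\barB_0$ form a {\em spine}, with one edge at each level
(compare the reverse trees of \cite{Bu2}). Call the other edges of the forest
{\em ordinary}. There are $Q_r=|\D\barB_r|-1$ of them at level $r$. The
{\em slice} of an edge consists of the edge, its descendants and all their
slots. The {\em piece} $\xi_j$ consists of the spine edge of level $j$, its
slot, and the slices of its ordinary children. Each piece is finite. Put
\[
u_j^*=(j+1)^{-2},\qquad x_j^*=1-u_j^*,\qquad
w_j^*=\prod_{i\le j}\phi'(x^*_{i-1})=(j+1)^{-3}.
\]

The sum of $\prod p_{n_e}$ over the trees that can descend from an ordinary
edge of level $j$ is $\phi^{\circ j}(0)=x_j^*$. The corresponding sum for
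$\xi_j$ is $\phi'(x^*_{j-1})$. The product formula of
Proposition~\ref{prop:skel} therefore has the following consequences. The
pieces are independent, and the spine edge of level $j$ has $n$ children with
probability $np_n(x_{j-1}^*)^{n-1}/\phi'(x_{j-1}^*)$. Next,
\begin{equation}\label{eq:Q}
\P(Q_R=q)=(u_R^*)^{3/2}\binom{q+1/2}q(x_R^*)^q,\qquad
\E\Big(\frac{1-u}{x_R^*}\Big)^{Q_R}=\Big(\frac{u_R^*}u\Big)^{3/2}.
\end{equation}
Finally, let $\G_R=\sigma(Q_j,\,j\ge R)$. Given $\G_R$, the slices of level $R$
are independent, the ordinary ones are identically distributed, and the laws
depend only on $R$.

By (\ref{eq:iter}) and (\ref{eq:Q}), for $J\ge r$,
\begin{equation}\label{eq:far}
\P(\text{no ordinary slice of level $J$ reaches level $r$})
=\Big(\frac{J-r+1}{J+1}\Big)^3 .
\end{equation}
In particular, a.s.\ every edge of positive level lies in some piece.

\medskip

An {\em additive functional of level $R$} is a variable
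\[
F=U+Y_1+\dots+Y_{Q_R},
\]
where $U\ge0$ is a function of the spine slice of level $R$ and $Y_i\ge0$ is a
fixed function $Y$ of the $i$th ordinary slice. A functional of level $r$ is
also one of any level $R\ge r$. Suppose that $e^F$ is a product of weights, one
for each slot, each depending only on the slot and its level. Let $\phi_j(x)$
be the series $\sum p_nx^n$ with the $n$th term multiplied by the mean weight
of a slot of level $j$ with base of length $n$. Define
\begin{equation}\label{eq:xw}
x_0=0,\quad x_j=\phi_j(x_{j-1}),\quad u_j=1-x_j,\quad
w_j=\prod_{i\le j}\phi_i'(x_{i-1}).
\end{equation}
The same summation gives
\begin{equation}\label{eq:laplace}
x_R^*\E e^Y=x_R,\qquad \E e^U=w_R/w_R^*,\qquad \E e^F=w_Ru_R^{-3/2},
\end{equation}
the last when $u_R>0$. These identities hold equally for weights less than 1.

\medskip

Upper tails will be treated as ruin probabilities, in the manner of Cram\'er
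and Lundberg. Extend $(Y_i)$ to an infinite i.i.d.\ sequence, let $K$ be
independent with $\P(K\ge q)=(x_R^*)^q$, and put
\[
Z_q=e^{U+Y_1+\dots+Y_q}\one_{K\ge q}.
\]
If $\E e^U<\infty$, this is a martingale when $x_R^*\E e^Y=1$ and a
supermartingale when $x_R^*\E e^Y\le1$. By (\ref{eq:Q}),
\begin{equation}\label{eq:QK}
\P(Q_R=q)\asymp\frac{\sqrt{q+1}}R\,\P(K=q),
\end{equation}
and $\P(Q_R>3tR^2)\le Ce^{-2t}$ for large $R$. Hence for any finite family
$F^i$ of functionals of level $R$, and $t\ge1$,
\begin{equation}\label{eq:ruin}
\P\big(\max_iF^i>t,\ Q_R\ge q_0\big)\le Ce^{-2t}
+C\sqrt t\;\P\Big(\max_{q_0\le q\le3tR^2}\max_iZ_q^i>e^t\Big).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Tail Bounds to Tests}\label{sec:tests}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call $(r,t)$ {\em moderate} if $r$ is large and $1/3\le t/\log\log r\le3$. The
next lemma covers a process which exceeds $t$ with probability about
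$t^\alpha e^{-t}$ and has about $t^\gamma$ nearly independent chances to do so
each time $r$ doubles.

\begin{lemma}\label{lem:test}
Let $\gamma\in\{1/2,1\}$, $\alpha>-\gamma$ and $\Pi(t)=t^\alpha e^{-t}$.
Suppose that the variables $X_r$ have the following properties.
\begin{enumerate}
\item[(a)] For moderate $(R,t)$,
$\P(\max_{R/2<r\le R}X_r>t)\le Ct^\gamma\Pi(t)$.
\item[(b)] For moderate $(r,t)$ there are events $A(r,t)\subset\{X_r>t\}$ of
probability at least $c\Pi(t)$. If $A=A(r,t)$, $A'=A(r',t')$, $t\le t'$ and
$\delta=1-r/r'\ge t^{-2}$, then
\[
\P(A\cap A')\le\begin{cases}
C\Pi(t)\exp(-ct\delta^{1/\gamma})&\text{if } r'<t'^4r\ \text{ (a near pair)},\\
C\P(A)\P(A')&\text{otherwise (a far pair)}.\end{cases}
\]
\item[(c)] For each $m$, a.s.\ $X_r$ is within $o(1)$ of a function of
$(\xi_j)_{j>m}$.
\end{enumerate}
Then $X_r>f(r)$ i.o.\ $\iff S(f):=\sum_rr^{-1}f(r)^{\alpha+\gamma}e^{-f(r)}
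=\infty$.
\end{lemma}

\note Convergence of $S(f)$ is unaffected by adding a constant to $f$ or by
replacing $f(r)$ with $f(2r)$. So the conclusion also holds for $X_r+o(1)$. In
a near pair $r'\le r^2$, and hence $t'\le Ct$.

\begin{proof}
Suppose first that $1/2\le f(r)/\log\log r\le2$ for large $r$. If $S(f)$ is
finite, apply (a) with $R=2^{n+1}$, $t=f(2^n)$ and use Borel--Cantelli. In
particular, (a) alone implies that eventually $X_r\le2\log\log r$.

If $S(f)=\infty$, put $t_n=f(2^{n+1})+1$ and consider the events $A(r,t_n)$
with $r=\lfloor2^n(1+it_n^{-\gamma})\rfloor$, $0\le i\le t_n^\gamma/2$. Their
probabilities have infinite sum. Fix one of them, $A(r,t)$, and consider the
later ones forming a near pair with it. Among those with $r'\le2r$, the $l$th
has $t\delta^{1/\gamma}\ge cl$. There are $O(t\log t)$ others, and they have
$\delta\ge1/2$. So these pairs contribute at most $C\Pi(t)$ in total. By
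Kochen--Stone, $\limsup(X_r-f(r))\ge1$ with positive probability. By (c) and
Kolmogorov's 0-1 law this probability is 1.

For general $f$, let $\tilde f$ be $f$ truncated to the interval
$[\frac12\log\log r,2\log\log r]$. By monotonicity, $S(f)<\infty$ forces
$f(r)\ge\log\log r-C$, and likewise for $\tilde f$. Hence $S(f)$ and
$S(\tilde f)$ converge together, and in that case eventually $f\ge\tilde f$. If
they diverge, then $\tilde f(r)<X_r\le2\log\log r$ i.o., and at such $r$ we
have $f(r)\le\tilde f(r)$.
\end{proof}

For upper deviations, property (b) will come from the following lemma.

\begin{lemma}\label{lem:up}
Let $F_r$ be an additive functional of level $r$. Let $U,Y$ describe $F_r$, and
$U',Y'$ describe $F_R$, both as functionals of level $R$. Suppose that for large
$r\le R$:
\begin{enumerate}
\item[(H1)] $x_R^*\E e^Y=1$ and $\E e^U\le C(R/r)^3$.
\item[(H2)] For $R=r$, under the tilted law $d\tilde\P=x_r^*e^Yd\P$ we have
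$\tilde\E Y\le Cr^{-2}$ and $\tilde\P(Y>v)\le Cr^{-2}v^{-3/2}$ for $v\ge2$.
\item[(H3)] If $\delta=1-r/R\ge R^{-1/2}$, then
$x_R^*\E e^{(Y+Y')/2}\le1-c\delta^{1/\gamma}R^{-2}$.
\end{enumerate}
Then $X_r=F_r$ has property (b) with $\alpha=1/2$.
\end{lemma}

\begin{proof}
Work first at level $r$. Let $S_q=Y_1+\dots+Y_q$, $\sigma=\min\{q:S_q>t\}$ and
$q_0=\lceil c_0tr^2\rceil$. Put $A_0=\{S_{Q_r}>t,\ Q_r\ge q_0\}$. By
(\ref{eq:QK}),
\[
\P(A_0)\ge c\sqrt t\;\P(q_0\le\sigma\le K)
=c\sqrt t\;\tilde\E[e^{-S_\sigma};\sigma\ge q_0].
\]
By Markov's inequality $\tilde\P(\sigma<q_0)\le1/4$ if $c_0$ is small. We have
$\tilde\E\min(Y,1)\ge\tilde\E(1-e^{-Y})=u_r^*$. So by Wald's identity the tilted
walk spends mean time at most $Cr^2$ in any unit interval, and
\[
\tilde\P(S_\sigma>t+M)\le Cr^2\sum_{l\ge0}\tilde\P(Y>M+l)\le CM^{-1/2}.
\]
Taking $M$ large gives $\P(A_0)\ge c\sqrt t\,e^{-t}$.

Let $J=\lfloor t^3r\rfloor$. Define $A(r,t)$ as $A_0$, but counting only the
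slices which lie in pieces $\xi_j$ with $r<j\le J$. Let $D$ be the event that a
later piece reaches level $r$. Put $\theta=1-1/t$ and
$1-u=x_r^*\E e^{\theta Y}$. Jensen's inequality gives $1-u\le(x_r^*)^{1/t}$, so
$u\ge u_r^*/t$ and $\E e^{\theta S_{Q_r}}\le t^{3/2}$. Using independence of
the pieces, (\ref{eq:Q}) at level $J$, and (\ref{eq:far}),
\[
\E[e^{\theta S_{Q_r}};D]\le t^{3/2}\left[
\Big(\frac{u^{-1/2}+J-r}{J+1}\Big)^3-\Big(\frac{1+J-r}{J+1}\Big)^3\right]
\le\frac Ct .
\]
Thus $\P(A_0\cap D)\le Ce^{-t}/t$, and $\P(A(r,t))\ge c\sqrt t\,e^{-t}$.

Events in a far pair are independent. For a near pair put $R=r'$. On $A\cap A'$
we have $(F_r+F_R)/2>t$ and $Q_R\ge c_0tR^2$. Apply (\ref{eq:ruin}) to
$(F_r+F_R)/2$, and then the maximal inequality for supermartingales. By (H1),
Cauchy--Schwarz and (H3),
\[
\P(A\cap A')\le Ce^{-2t}
+C\sqrt t\,e^{-t}(R/r)^{3/2}\exp(-ct\delta^{1/\gamma}).
\]
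Either $R/r\le2$, or $\delta\ge1/2$ and $R/r\le Ct^4$. In both cases the factor
$(R/r)^{3/2}$ is absorbed by changing $c$ and $C$.
\end{proof}

For lower deviations we use a version of the Bahadur--Rao argument \cite{BR}.

\begin{lemma}\label{lem:low}
Let $W=\sum W_j<\infty$, where the $W_j\ge0$ are independent and
$\P(W_j\le1)\ge\rho$. Suppose that
$|\log\E e^{-\theta W}+4N\theta^{1/4}|\le C_0$ for $\theta\in[1/4,4]$. Then for
large $N$ and all $v$, with constants depending only on $C_0$,
\[
\P(W\le v)\le CN^{-1/2}e^{v-4N},\qquad \P(W<N)\ge cN^{-1/2}e^{-3N}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_j(\theta)=\log\E e^{-\theta W_j}\in[-C,0]$ and
$\Lambda=\sum\Lambda_j$. Let $\P_\theta$ be the law tilted by $e^{-\theta W}$.
Then
\[
\E_\theta W_j^3\le C\,\E_\theta(e^{\theta W_j}-1)
=C(e^{-\Lambda_j(\theta)}-1)\le C|\Lambda_j(\theta)|.
\]
So the third moments sum to at most $CN$, and $|\Lambda'''|\le CN$. A second
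difference of $\Lambda$ with a small fixed step now shows that the variance
$\Lambda''(\theta)$ is of order $N$ on $[1/2,2]$. By the Berry--Esseen theorem,
the distribution function of $W$ under $\P_\theta$ is within $CN^{-1/2}$ of the
Gaussian one with the same mean and variance.

Hence unit intervals have $\P_1$-probability at most $CN^{-1/2}$. The first
bound follows, since $\P(W\le v)=e^{\Lambda(1)}\E_1[e^W;W\le v]$.

The convex function $\Lambda(\theta)+N\theta$ has its minimum at some
$\theta\in[1/2,2]$, and the minimum is at least $-3N-C_0$. For this $\theta$ we
have $\E_\theta W=N$, so $\P_\theta(N-M<W<N)\ge N^{-1/2}$ for a large constant
$M$. Undoing the tilt gives the second bound.
\end{proof}

\note We apply this with $W$ a sum of weights in $[0,1]$ over vertices, $W_j$
the contribution of $\xi_j$, and $W_0$ that of the root. With probability at
least $\rho$ the piece $\xi_j$ has no ordinary edge and its slot is a single
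triangle. So $\P(W_j\le1)\ge\rho$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundary Growth}\label{sec:boundary}
%%%%%%%%%%%%%%%%%%%%%%%%%

Let $r\le r'$, $0\le u\le1$, $z=(1-u)/x_r^*$ and $u'=(u^{-1/2}+r'-r)^{-2}\le u$.
Give weight $z$ to each ordinary edge of level $r$ and sum over the slices of
level $r'$. By (\ref{eq:iter}),
\begin{equation}\label{eq:cond}
\E[z^{Q_r}\mid\G_{r'}]=
\Big(\frac{r'+1}{(r+1)(1+(r'-r)\sqrt u)}\Big)^3
\Big(\frac{1-u'}{x_{r'}^*}\Big)^{Q_{r'}},
\end{equation}
where the first factor comes from the spine slice.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(i)]
Let $F_r=Q_r\log(1/x_r^*)=(1+O(1/r))Q_r/r^2$. We apply Lemma~\ref{lem:test} to
$F_r$ with $\alpha=1/2$ and $\gamma=1$. Property (c) is clear.

For (a), let $r_0=\lfloor R/2\rfloor$, $u=1/(tR^2)$ and $z=(1-u)/x_{r_0}^*$. The
reverse martingale $\E[z^{Q_{r_0}}\mid\G_r]$ has mean at most $Ct^{3/2}$. By
(\ref{eq:cond}) it is at least $c\exp((1-C/t)F_r)$ for $r_0\le r\le R$. Doob's
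inequality gives (a).

For (b) we use Lemma~\ref{lem:up}. The case $u=0$ of (\ref{eq:cond}) is (H1).
For $R=r$ the variable $Y$ is a constant of order $r^{-2}$, which gives (H2).
Finally $\sqrt{x_r^*}\le1-u_r^*/2$, so
\[
x_R^*\E e^{(Y+Y')/2}=\frac{\phi^{\circ(R-r)}(\sqrt{x_r^*})}{\sqrt{x_R^*}}
\le\frac{1-(\sqrt2(r+1)+R-r)^{-2}}{\sqrt{x_R^*}}.
\]
As $\sqrt2(r+1)+R-r\le\sqrt2(R+1)(1-c\delta)$, this is at most
$1-c\delta R^{-2}+O(R^{-4})$, which gives (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(ii)]
We may assume $f(r)\le\log^2r$ for large $r$, since the series converges for
$\log^2r$ and we can truncate as in Lemma~\ref{lem:test}. We use
(\ref{eq:cond}) with $z=1-1/m$, where $m$ is large and $m\le r^2$. Then
$\max(u_r^*,1/m)\le u\le2/m$.

Let $m\le R^2/16$, and let $\sigma$ be the largest $r\in(R/2,R]$ with
$Q_r\le m$, if there is one. On the event $\{\sigma=r\}\in\G_r$, formula
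(\ref{eq:cond}) gives $\E[z^{Q_{r-l}}\mid\G_r]\ge c$ for $0\le l\le\sqrt m$.
Therefore
\[
c\sqrt m\;\P(\sigma\text{ exists})\le\sum_{R/4\le i\le R}\E z^{Q_i}
\le Cm^{3/2}R^{-2}.
\]
Taking $R=2^{n+1}$ and $m=R^2/f(2^n)$ settles the convergent case.

In the divergent case put $m_n=4^n/(2f(2^{n+1}))$. Let $r$ run over an
arithmetic progression of step $\lceil\sqrt{m_n}\rceil$ in each interval
$[2^n,2^{n+1})$, and let $A_r=\{Q_r\le m_n\}$. By (\ref{eq:Q}),
$\P(A_r)\asymp m_n^{3/2}r^{-3}$, so $\sum\P(A_r)\asymp\sum m_n4^{-n}=\infty$.
For $r'>r$, (\ref{eq:cond}) gives
\[
\P(A_r\mid A_{r'})\le C(r'/r)^3\big(1+(r'-r)/\sqrt{m_n}\big)^{-3}.
\]
This is at most $C\P(A_r)$ if $r'\ge2r$. For fixed $r'$, its sum over the
remaining $r$ is bounded. By Kochen--Stone, infinitely many $A_r$ occur with
positive probability. Since $Q_r$ depends only on $(\xi_j)_{j>r}$, the
probability is 1.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
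\section{Hull Volume Growth}\label{sec:hull}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A single large slot is enough to make the hull large.

\begin{proof}[Proof of Theorem~\ref{thm:hull}(i)]
By Proposition~\ref{prop:M}, for $\mu r^4\le2$,
\[
\E e^{-\mu|\barB_r|}=1-\mu(r+1)^4+O((\mu r^4)^{3/2}).
\]
So $\E|\barB_r|=(r+1)^4$ and $\E(1-e^{-\mu|\barB_r|})^2\le C(\mu r^4)^{3/2}$.
Taking $\mu=1/(tr^4)$ gives $\P(|\barB_r|>tr^4)\le Ct^{-3/2}$. The convergent
case follows by Borel--Cantelli along powers of 2.

With probability at least $c/j$, the spine edge of level $j$ has between $j^2$
and $2j^2$ children. By (\ref{eq:free}), its slot therefore has more than
$j^4f(j)$ inner vertices with probability at least $cj^{-1}f(j)^{-3/2}$. These
events are independent and the slot lies in $\barB_j$. This proves the
divergent case.
\end{proof}

For the lower test we need Laplace transforms at two radii. Write
$\mu=\kappa^4/6$, so that $k=\kappa+O(\kappa^3)$ in Proposition~\ref{prop:M}.
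When every vertex has weight $e^{-\mu}$, the sequences (\ref{eq:xw}) are
\begin{equation}\label{eq:hat}
\hat u_j=\Upsilon_k((j+1)k)\asymp k^2+(j+1)^{-2},\qquad
\hat w_j=\frac{\omega((j+1)k)}{\omega(k)},
\end{equation}
where $\omega(z)=\cosh z/\sinh^3z$ is proportional to $\Upsilon_k'(z)$. For
$kr\ge c$ we get $\hat w_r\asymp k^3e^{-2kr}$.

\begin{lemma}\label{lem:two}
Let $r\le r'$ be large, $1\le\kappa r\le\sqrt r$, $0<\kappa'\le\kappa/2$ and
$\kappa'r'\le\sqrt r$. With $\mu'=\kappa'^4/6$,
\[
\E\exp\big(-\mu|\barB_r|-\mu'(|\barB_{r'}|-|\barB_r|)\big)
\asymp e^{-2\kappa r-2\kappa'(r'-r)}.
\]
\end{lemma}

\begin{proof}
Let $k'$ correspond to $\mu'$, and define $z_0$ by
$\Upsilon_{k'}(z_0)=\hat u_r$. Since $\hat u_r\asymp k^2$ and
$\hat u_r\ge3\Upsilon_{k'}(\infty)$, we have $z_0\asymp k'/k$. Put
$z_1=z_0+k'(r'-r)$. By (\ref{eq:laplace}) the expectation equals
\[
e^{-\mu}\,\hat w_r\,\frac{\omega(z_1)}{\omega(z_0)}\Upsilon_{k'}(z_1)^{-3/2}
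\asymp k^3e^{-2kr}\,(k'/k)^3\,k'^{-3}\Phi(z_1)
\asymp e^{-2kr-2k'(r'-r)}.
\]
Replacing $k,k'$ by $\kappa,\kappa'$ changes the exponent by $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}(ii)]
We apply Lemma~\ref{lem:test} to $X_r=(81r^4/(8|\barB_r|))^{1/3}$ with
$\alpha=-1/2$, $\gamma=1$ and $A(r,t)=\{X_r>t\}$. Put $v=81r^4/(8t^3)$ and
$\kappa=2t/(3r)$, so that $\mu v=t/3$ and $2\kappa r=4t/3$. By
Lemma~\ref{lem:two} with $r'=r$, Lemma~\ref{lem:low} applies to
$W=\mu|\barB_r|$ with $N=t/3$. Thus for large $t\le\log r$ and $a\ge0$,
\begin{equation}\label{eq:small}
\P(X_r>t)\asymp t^{-1/2}e^{-t},\qquad
\P(|\barB_r|\le v+a)\le Ce^{\mu a}t^{-1/2}e^{-t}.
\end{equation}

Cover $(R/2,R]$ by $O(t)$ intervals of length at most $R/t$. The volume is
monotone in $r$, so if $X_r>t$ somewhere in one of them, then $X_r>t-C$ at its
left end. This gives (a). Since $X_r=O(\log\log r)$ and $|\barB_r|\ge r$,
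deleting finitely many vertices changes $X_r$ by $o(1)$. This gives (c).

For a near pair take $\kappa'=t/(3r')$ and
$W=(\mu-\mu')|\barB_r|+\mu'|\barB_{r'}|$. On $A\cap A'$, as $t'\ge t$,
\[
W\le\mu v+\mu'\,\frac{81(r'^4-r^4)}{8t^3}\le\frac t3+\frac{t\delta}{12}.
\]
By Lemma~\ref{lem:two}, Lemma~\ref{lem:low} applies with $4N=4t/3+2t\delta/3$.
It gives $\P(A\cap A')\le Ct^{-1/2}e^{-t-7t\delta/12}$.

For a far pair let $m=\lfloor r'/t'\rfloor\ge2r$ and $v'=81r'^4/(8t'^3)$. Let
$V$ count the vertices of $\barB_r$ outside the pieces $(\xi_j)_{j>m}$, and let
$V'$ count the vertices of $\barB_{r'}$ inside these pieces. They are
independent, so $\P(A\cap A')\le\P(V<v)\P(V'<v')$. By (\ref{eq:far}),
$\P(V<v)\le8\P(A)$. The difference $|\barB_{r'}|-V'$ is independent of $V'$ and
at most $|\barB_m|$. By Markov's inequality and (\ref{eq:small}),
\[
\P(V'<v')\le2\P\big(|\barB_{r'}|\le v'+2(m+1)^4\big)\le C\P(A').
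\]
This proves (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Difference Equation}\label{sec:equation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To count vertices of the ball we must look inside the slots. In a slot of level
$j$, the distance $d(v)$ from a vertex $v$ to the root is $j-1$ plus the
distance within the slot from $v$ to the base. So for a sequence
$\lambda=(\lambda_j)_{j\ge1}$, the weights $e^{\lambda_{d(v)}}$ on the non-root
vertices define sequences $x,u,w$ as in (\ref{eq:xw}). If $\lambda$ is
supported in $[1,R]$, then (\ref{eq:laplace}) holds for
$F=\sum_v\lambda_{d(v)}$.

Call $\lambda$ {\em admissible} if $\lambda\ge0$, it is supported in $[1,R]$,
and $x_R\le1$. Then $0\le u_j\le u_j^*$ for all $j$, because $\phi_j\ge\phi$ and
$\phi=\infty$ on $(1,\infty)$. By convexity of $x_R$ in $\lambda$, the
admissible sequences form a convex set. Define
\[
y_j=\sqrt{1+u_j+u_{j+1}},\qquad
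L_j(u)=\log(1-u_j)+\log\frac{y_{j-1}+y_j}2 .
\]

\begin{prop}\label{prop:eq}
If $\lambda$ is admissible or $\lambda\le0$, then $L_j(u)=\lambda_j$ for all
$j\ge1$. For $\lambda\le0$ this remains true if (\ref{eq:xw}) is started from
any $x_0\in[0,1]$.
\end{prop}

This is a discrete form of $u''=6u^2+4\lambda$. Up to a change of variables it
is the recursion for labeled mobiles of Bouttier, Di Francesco and Guitter
\cite{BDG2}. We derive it for slots, by a decomposition close to that of
\cite{Gu}.

\begin{proof}
Let $b_j=x_j/12$. Then $b_j$ is the total weight of the slots of level $j$,
when each base edge has weight $b_{j-1}$ and the apex and inner vertices have
weights $\rho e^{\lambda_{d(v)}}$. Let $a_j$ be the total weight of rooted
triangulated polygons whose boundary vertices are all declared to be at
distance $j$. Here inner vertices are weighted in the same way, and each
boundary edge other than the root edge has weight $b_j$. We claim that
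\begin{equation}\label{eq:ab}
a_j=b_j+a_j^2+b_{j+1},\qquad b_j=\rho e^{\lambda_j}+a_{j-1}b_j+a_jb_j .
\end{equation}

For the first identity, either the polygon is a single edge or there is a
triangle on the root edge. If its third vertex is on the boundary, removing it
leaves two polygons. Otherwise it leaves a slot of level $j+1$.

For the second, either the slot is a single edge or there is a triangle on the
edge from the left end of the base to the apex. If its third vertex is on the
base, removing it leaves a polygon and a slot, with weight $a_{j-1}b_j$.
Otherwise it has a side $e$ with both ends at distance $j$. Consider the
triangles with no vertex on the base which can be reached from $e$ by crossing
edges through such triangles. They form a triangulated $m$-gon for some
$m\ge1$, read as the trivial 2-gon if there are none. Its boundary is simple:
every boundary edge lies on a triangle with third vertex on the base, so a
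pinch point would give a closed curve that avoids the base and yet separates
two of its vertices. The $m$ triangles on the sides of the $m$-gon cut the rest
into $m$ slots of level $j$. Conversely, any $m$-gon and any $m$ slots can be
assembled in this way, with the right distances. This case has weight $a_jb_j$.

Under our assumptions $0<b_j\le1/12$ for $j\ge1$, so all $a_j$ are finite. The
first identity says that $\sqrt3(1-2a_j)=\pm y_j$. For $\lambda\le0$ the sign
is positive, since $a_j\le\sum12^{1-m}Z(m)<1/2$. For admissible $\lambda$ it is
positive by continuity along $\theta\lambda$, $\theta\in[0,1]$, since
$y_j\ge1$. The second identity now reads $x_j(y_{j-1}+y_j)=2e^{\lambda_j}$.
\end{proof}

We next study the equation for its own sake. Consider sequences
$u=(u_0,\dots,u_{R+1})$ with $u_0=1$ and all other entries in $[0,1/2]$. Call
$u$ {\em closed} if $u_{R+1}=\psi(u_R)$, where $\psi(s)=1-\phi(1-s)$. The
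solutions for $\lambda$ supported in $[1,R]$ are closed. The function $\psi$ is
concave, with $\psi'(s)=(1+\sqrt s)^{-3}$. Each $L_j$ has bounded second
derivatives and is the sum of two concave terms.

Put $M_j=2(y_{j-1}+y_j)\in[4,8]$. The differential of $L_j$ at $u$, multiplied
by $M_j$, is
\begin{gather*}
(\LL v)_j=\frac{v_{j+1}-v_j}{y_j}-\frac{v_j-v_{j-1}}{y_{j-1}}-V_jv_j,\\
V_j=M_j\Big(\frac1{1-u_j}-\frac1{y_{j-1}y_j}\Big),\qquad
4u_j\le V_j\le C(u_{j-1}+u_j+u_{j+1}).
\end{gather*}
An increasing solution of $\LL g=0$ is given by
\[
g_0=0,\quad h_0=1,\quad g_{j+1}=g_j+y_jh_j,\quad h_j=h_{j-1}+V_jg_j .
\]

\begin{lemma}\label{lem:h}
Let $\ell_j=g_j/h_j$. Then $\ell_j\le2j$, and if $u\le u^*$ then $\ell_j\ge cj$.
For two sequences $u,u'$,
\[
|\log h_R-\log h_R'|\le C\sum_{j\le R+1}j\,|u_j-u'_j| .
\]
If all $V_j,V_j'\ge\ep^2$ with $\ep\le1$, then $\ell_j\le2/\ep$ and the factor
$j$ in this sum may be replaced by $1/\ep$.
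\end{lemma}

\begin{proof}
We have $1/\ell_{j+1}=1/(\ell_j+y_j)+V_{j+1}$ and $1\le y_j\le2$. The three
bounds on $\ell_j$ follow by induction, using $V_j\le Cj^{-2}$ when $u\le u^*$.

Regard $h_R$ as a function of the $y_j$ and $V_j$. It is affine in each, with
non-negative coefficients, so $0\le\D\log h_R/\D y_j\le1$. Also
$h_R=Ag_j+Bh_j$, where $A,B\ge0$ do not depend on $V_j$. Hence
$0\le\D\log h_R/\D V_j\le\ell_j$. Now interpolate linearly between $(y,V)$ and
$(y',V')$, which are Lipschitz functions of neighboring entries of $u$ and
$u'$.
\end{proof}

If $\LL w=0$ and $w_0=1$, constancy of the Wronskian gives
\begin{equation}\label{eq:wr}
h_jw_j+g_j(w_j-w_{j+1})/y_j=1 .
\end{equation}
For closed $u$, let $w$ be the solution with $w_0=1$ and
$w_{R+1}=\psi'(u_R)w_R$. Solving backwards from $R$ shows that it exists, is
unique, and is positive and non-increasing. Lemma~\ref{lem:crit} will show that
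this notation agrees with (\ref{eq:xw}). By (\ref{eq:wr}),
\begin{equation}\label{eq:wh}
h_R\le1/w_R\le h_R(1+6R\sqrt{u_R}).
\end{equation}
With the boundary conditions $v_0=0$ and $v_{R+1}=\psi'(u_R)v_R$, the operator
$-\LL$ on $[1,R]$ has inverse $G(i,j)=g_{\min(i,j)}w_{\max(i,j)}$, and
$0<G(i,j)\le g_jw_j\le\ell_j\le2j$.

Let $u,u'$ be closed and $v=u'-u$. Concavity gives
$-(\LL v)_j\le M_j(L_j(u)-L_j(u'))$ and $v_{R+1}\le\psi'(u_R)v_R$. Hence for
$i\le R$, with $G$ and $M$ evaluated at $u$,
\begin{equation}\label{eq:tangent}
u_i'-u_i\le\sum_{j\le R}G(i,j)M_j\big(L_j(u)-L_j(u')\big).
\end{equation}
Exchanging the roles of $u$ and $u'$, we obtain
\begin{equation}\label{eq:lip}
\|u-u'\|_\infty\le16\sum_{j\le R}j\,|L_j(u)-L_j(u')| .
\end{equation}

\begin{lemma}\label{lem:crit}
The two definitions of $w_R$ agree if $\lambda$ is admissible, or if
$\lambda\le0$ is small and supported in $[1,R]$. For each $r$ there is a unique
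$\lambda(r)>0$ such that the sequence $\lambda(r)\one_{[1,r]}$ has $x_r=1$.
\end{lemma}

\begin{proof}
For $\lambda\le0$, differentiate the equations $L_j(u)=\lambda_j$ and
$u_{R+1}=\psi(u_R)$ in $x_0$ at 0, and note that $dx_j/dx_0$ is the product in
(\ref{eq:xw}).

Now let $\lambda\ge0$. The system $L_j(u)=\theta\lambda_j$, $j\le R$, for closed
$u$ is analytic where $u_R>0$, and its differential is invertible. So near any
$\theta$ at which $\theta\lambda$ is admissible and $u_R>0$, the solution
extends analytically in $\theta$. If $\lambda$ is admissible, then $u_R>0$ for
all $\theta<1$, by convexity. One version of $w_R$ is therefore analytic up to
$\theta=1$, and the other is a Laplace transform in $\theta$. They agree for
small $\theta\le0$. By Landau's theorem they agree for $\theta<1$, and by
monotone convergence at $\theta=1$.

Finally take $\lambda=\one_{[1,r]}$, and let $\theta_0$ be the largest $\theta$
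with $x_r\le1$. If $x_r<1$ at $\theta_0$, then the Laplace transform $x_r$
extends analytically past $\theta_0$. By Landau's theorem it is finite, and so
continuous, beyond $\theta_0$. This is a contradiction. Uniqueness follows from
strict monotonicity.
\end{proof}

Correlations between radii will be read from the next lemma.

\begin{lemma}\label{lem:mid}
Let $\lambda,\lambda'$ be admissible, with solutions $u,u'$, and put $d=u-u'$.
The solution $\bar u$ for $(\lambda+\lambda')/2$ satisfies
\[
\bar u_R\le\tfrac12(u_R+u_R')+CR^2\|d\|_\infty^2+CR(u_R+u'_R)^{3/2}.
\]
If $u_R=u_R'=0$, then also $\bar u_R\ge cR\sum_{R/4\le j\le R}d_j^2$.
\end{lemma}

\begin{proof}
Let $\tilde u$ be the closed sequence equal to $(u+u')/2$ on $[0,R]$, and put
$e_j=L_j(\tilde u)-L_j(\bar u)=L_j(\tilde u)-\frac12(L_j(u)+L_j(u'))$. Since
$\psi(s)=s+O(s^{3/2})$,
\[
|e_j|\le C\|d\|_\infty^2+C(u_R+u_R')^{3/2}\one_{j=R}.
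\]
The first bound follows from (\ref{eq:lip}).

If $u_R=u'_R=0$, then $\tilde u=(u+u')/2$ also at $R+1$. The second derivative
of $\log(1-s)$ is at most $-1$, so $e_j\ge d_j^2/8$. Now (\ref{eq:tangent}),
based at $\bar u$, gives $\bar u_R\ge c\sum_jG(R,j)d_j^2$. As $\bar u\le u^*$,
Lemma~\ref{lem:h} gives $g_{i+1}/g_i\le1+C/i$, and (\ref{eq:wh}) gives
$w_R\ge1/(7h_R)$. So $G(R,j)=g_jw_R\ge c\ell_R\ge cR$ for $j\ge R/4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ball Volume Growth}\label{sec:ball}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the lower test. The point is that the vertices of
$\barB_r\setminus B_r$ affect the Laplace transform only by a bounded factor.

\begin{lemma}\label{lem:ball_low}
For large $r$, $1\le\kappa r\le\sqrt r$ and $\mu=\kappa^4/6$, we have
$\E e^{-\mu|B_r|}\asymp e^{-2\kappa r}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ball}(ii)]
The divergent case follows from Theorem~\ref{thm:hull}(ii), since
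$B_r\subset\barB_r$. Lemmas~\ref{lem:ball_low} and \ref{lem:low} give
(\ref{eq:small}) for the ball. Property (a) follows as for the hull, and it
implies the convergent case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball_low}]
The lower bound holds because it holds for the hull. Let $u$ be the solution
for $\lambda=-\mu\one_{[1,r]}$, let $\hat u$ be as in (\ref{eq:hat}), and put
$d=\hat u-u\ge0$. For $j\le r$ we have $L_j(u)=L_j(\hat u)$. Integrating the
differential along the segment from $u$ to $\hat u$ gives
\[
A_j(d_{j+1}-d_j)+A_j'(d_{j-1}-d_j)=A_j''d_j,
\]
where $A_j,A_j'\asymp1$, $|A_j-A_j'|\le C\hat u_j$ and
$A''_j\ge\hat u_j/2\ge ck^2$. For a small constant $\ep$, the function
$e^{\ep kj}$ is a supersolution. Since $d_0=0$ and $d_{r+1}\le Ck^2$, the
maximum principle gives
\[
d_j\le Ck^2e^{-\ep k(r-j)}\qquad(j\le r+1).
\]
So $u_j\ge ck^2$ for $j\le r-C/k$. The inequality $\phi_j\le\phi$ gives
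$u_j^{-1/2}\le u_{j-1}^{-1/2}+1$, and therefore $u_j\ge ck^2$ for all
$j\le r+1$.

By Lemma~\ref{lem:h}, $|\log h_r-\log\hat h_r|\le Ck^{-1}\sum d_j\le C$ and
$\hat g_r\le C\hat h_r/k$. The sequence $\hat w$ solves the equation linearized
at $\hat u$, by differentiation in $x_0$, and $1-\hat w_{r+1}/\hat w_r\le Ck$.
So (\ref{eq:wr}) gives $1/\hat h_r\le C\hat w_r$. Altogether, by
(\ref{eq:laplace}) and (\ref{eq:wh}),
\[
\E e^{-\mu|B_r|}\le w_ru_r^{-3/2}\le Ck^{-3}/h_r\le Ck^{-3}\hat w_r
\le Ce^{-2\kappa r}.\qedhere
\]
\end{proof}

For the upper test we first locate the critical weight of
Lemma~\ref{lem:crit}. As in \cite{BDG1}, the recursion is integrable where the
weights are constant.

\begin{lemma}\label{lem:beta}
$\lambda(r)=\beta r^{-4}(1+O(1/r))$.
\end{lemma}

\begin{proof}
Put $\ep=e^{\lambda(r)}-1$, $\eta_j=y_j-1$ and $D_j=x_{j+1}-x_j$. Then
$0\le\eta_j\le u_j^*$, $\eta_r=D_r=0$, and $D_j>0$ for $j<r$. From
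$x_j+x_{j+1}=3-y_j^2$ we get
\[
\Delta_j:=\eta_{j-1}-\eta_j=\frac{D_{j-1}+D_j}{y_{j-1}+y_j}.
\]
Together with $x_j(y_{j-1}+y_j)=2(1+\ep)$, this shows that
$x_jx_{j+1}+2(1+\ep)y_j$ is constant for $0\le j\le r$. Evaluating it at $j=r$
and using $D_j^2=(3-y_j^2)^2-4x_jx_{j+1}$, we find
\[
D_j^2=H(\eta_j),\qquad H(\eta)=\eta^4+4\eta^3+8\ep\eta .
\]

Let $\tilde H\ge H$ be the chord of $H$ over $[\eta_j,\eta_{j-1}]$. Then
\[
\int_{\eta_j}^{\eta_{j-1}}\tilde H^{-1/2}=\frac{2\Delta_j}{D_{j-1}+D_j}
=1+O(j^{-2}).
\]
On this interval $\tilde H-H\le C\eta_{j-1}\Delta_j(\eta-\eta_j)$. Also
$\tilde H\ge\Delta_j(\eta-\eta_j)$, because $\Delta_j\le D_{j-1}$. Hence
$H\ge(1-Cj^{-2})\tilde H$. Next, a beta integral gives
\begin{equation}\label{eq:int}
\int_0^\infty\frac{d\eta}{\sqrt{4\eta^3+8\ep\eta}}
=\frac{\Gamma(1/4)^2}{4\sqrt\pi\,(2\ep)^{1/4}}=(\beta/\ep)^{1/4}.
\end{equation}

Summing over $j$ and using only $H\le\tilde H$, we get
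$r-C\le(\beta/\ep)^{1/4}$. So $\ep\le Cr^{-4}$, and by (\ref{eq:lip})
\begin{equation}\label{eq:close}
\|u-u^*\|_\infty\le Cr^{-2}.
\end{equation}
Fix a large $j_0$. Then $\int_0^{\eta_{j_0}}H^{-1/2}=r+O(1)$, and
$\eta_{j_0}\asymp1$ by (\ref{eq:close}). Dropping the term $\eta^4$ from $H$
changes the integrand by $O(\eta^{-1/2})$. So this integral differs from
(\ref{eq:int}) by $O(1)$, and $(\beta/\ep)^{1/4}=r+O(1)$.
\end{proof}

The variable $\beta|B_r|/r^4$ has a tail of the same order as
$|\D\barB_r|/r^2$, yet the tests differ. Heuristically, the reason is that the
volume of the ball is a smooth function of the radius, as it is in the Brownian
plane \cite{LG2}. A value $t$ then persists over a range $r/\sqrt t$ rather
than $r/t$. In the proof this appears as a Hellinger distance between tilted
laws which is linear in $\delta$. Bounding the supremum of likelihood ratios by
Hellinger distances is a method from statistics \cite{IH}.

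\begin{proof}[Proof of Theorem~\ref{thm:ball}(i)]
Let $F_r=\lambda(r)(|B_r|-1)$. This is the functional given by the sequence
$\lambda^r=\lambda(r)\one_{[1,r]}$, whose solution has $u_j=0$ for $j\ge r$. By
Lemma~\ref{lem:beta} it is enough to apply Lemma~\ref{lem:test} to $F_r$ with
$\alpha=\gamma=1/2$. Property (c) is clear. We check (H1)--(H3), which give
(b), and then (a).

\medskip\noindent{\em (H1).} For $R\ge r$ we have $x_R=1$ and $w_R=w_r=1/h_r$.
By (\ref{eq:close}) and Lemma~\ref{lem:h}, $h_r\asymp h_r^*$. By (\ref{eq:wh}),
$h_r^*\asymp1/w_r^*\asymp r^3$. So $\E e^U=w_R/w_R^*\le C(R/r)^3$.

\medskip\noindent{\em (H2).} Take $R=r$, $\lambda=\lambda^r$ and
$\lambda'=(1-2\ep)\lambda^r$, with $0<\ep\le1/2$. By (\ref{eq:lip}),
\[
\tilde\E(1-e^{-2\ep Y})=u_r'\le\|u-u'\|_\infty\le C\ep r^{-2}.
\]
Letting $\ep\to0$ bounds $\tilde\E Y$. By Lemma~\ref{lem:mid},
\[
\tilde\E(1-e^{-\ep Y})^2=2\bar u_r-u_r'\le C\ep^{3/2}r^{-2}.
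\]
Taking $\ep=1/v$ bounds the tail.

\medskip\noindent{\em (H3).} Take $\lambda=\lambda^r$, $\lambda'=\lambda^R$ and
$d=u-u'$. Let $J=(R/4,R/2)$ if $r\ge R/2$, and $J=(R/2,R)$ otherwise. By
Lemma~\ref{lem:beta}, $\lambda_j-\lambda'_j$ has constant sign on $J$ and
absolute value at least $c\delta R^{-4}$. On $J$ both $u$ and $u'$ are
$O(R^{-2})$, so
\[
\lambda_j-\lambda_j'=\tfrac14(d_{j-1}-2d_j+d_{j+1})
+O(R^{-2})(|d_{j-1}|+|d_j|+|d_{j+1}|).
\]
Multiply by $\chi(j/R)$, where $\chi\ge0$ is a fixed smooth bump with compact
support in $J/R$, and sum by parts. This gives
$c\delta R^{-3}\le CR^{-2}\sum_J|d_j|$, and so $\sum_Jd_j^2\ge c\delta^2R^{-3}$.
Lemma~\ref{lem:mid} yields $\bar u_R\ge c\delta^2R^{-2}$, which is (H3).

\medskip\noindent{\em Property (a).} Choose radii
$\lceil R/2\rceil=r_0<\dots<r_n=R$ with gaps at most $R/t$ and $n\le Ct$. For
$r_{i-1}\le r\le r_i$ we have $F_{r_i}\ge(1-C/t)F_r$. So it suffices to bound
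$\P(\max_iF_{r_i}>t-C)$. Regard the $F_{r_i}$ as functionals of level $R$, with
martingales $Z^i$. Their maximum is a submartingale. By (\ref{eq:ruin}) and
Doob's inequality, with $q=\lfloor3tR^2\rfloor$, the probability is at most
\[
Ce^{-2t}+C\sqrt t\,e^{-t}\Big(\E Z_q^0+\sum_{i=1}^n\E|Z_q^i-Z_q^{i-1}|\Big).
\]
Since $\E Z_q^0\le C$, we obtain the required $Cte^{-t}$ once each term of the
sum is shown to be at most $Ct^{-1/2}$.

Let $\lambda,\lambda'$ be the sequences for two consecutive radii. By
Lemma~\ref{lem:beta}, $\sum j|\lambda_j-\lambda_j'|\le C/(tR^2)$. Write the two
martingales at time $q$ as $e^US$ and $e^{U'}S'$. Here $(S,S')$ is independent
of $(U,U')$, $\E S=\E S'=1$, and $\E\sqrt{SS'}=(1-\bar u_R)^q$. By
(\ref{eq:lip}) and Lemma~\ref{lem:mid}, $\bar u_R\le C/(tR)^2$. So by
Cauchy--Schwarz,
\[
\E|S-S'|\le2\big(\E(\sqrt S-\sqrt{S'})^2\big)^{1/2}\le2\sqrt{2q\bar u_R}
\le Ct^{-1/2}.
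\]
For the spine factor let $\lambda^\circ=\min(\lambda,\lambda')$, so that
$U^\circ\le\min(U,U')$. By (\ref{eq:lip}), $u^\circ$ is within $C/(tR^2)$ of
both $u$ and $u'$. Lemma~\ref{lem:h} and (\ref{eq:wh}) then give
$w_R^\circ\ge(1-Ct^{-1/2})\max(w_R,w_R')$. Hence, by (H1),
\[
\E|e^U-e^{U'}|\le\frac{w_R+w_R'-2w_R^\circ}{w_R^*}\le Ct^{-1/2}.
\]
The last two displays and (H1) give $\E|e^US-e^{U'}S'|\le Ct^{-1/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Types II and III}\label{sec:types}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We pass from type I to type II, and then from type II to type III, using the
classical core decomposition (see \cite[Section 7]{AS} for the second step).
Let $T$ be of type I or II. Its {\em short cycles} are its loops in the first
case and its 2-cycles in the second. The root face is the one to the left of
the root edge.

Suppose that no side of the root face is a loop. Then $T$ is obtained in a
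unique way from a triangulation $T'$ of the next type, its {\em core}, which
contains the root face, by replacing each edge with a {\em blob}. In type II a
blob is a loopless triangulation of a 2-gon. In type I it is a sequence of
parallel edges, each gap holding one triangle with a loop at one of the two
endpoints, and each loop filled by a triangulation of a 1-gon. The core is
found by collapsing what lies beyond the short cycles, as seen from the root
face. Distances between vertices of $T'$ are the same in $T$ and in $T'$.

\begin{lemma}\label{lem:core}
Let $T$ be the UIPT of type I or II. With positive probability $T'$ is defined
and infinite. Conditioned on this event, $T'$ is the UIPT of the next type.
Given $T'$, the numbers $\zeta_e$ of inner vertices of the blobs are i.i.d.,
with $\E\zeta=1/3$ and $\P(\zeta>n)\le Cn^{-3/2}$.
\end{lemma}

\begin{proof}
We use two standard properties \cite{AS,CLG2}. The law of $T$ is invariant
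under re-rooting along a simple random walk. Also, $T$ contains a given rooted
triangulated $m$-gon with $n$ vertices with probability $K_m\rho_0^n$, where
$\rho_0=\rho$ in type I and $2/27$ in type II, and on this event the law of the
rest of $T$ depends only on $m$.

There are $O(\rho_0^{-n}n^{-5/2})$ triangulations of a 1-gon or 2-gon with $n$
vertices. So the mean number of short cycles separating the root face from
infinity is at most $C\sum n\cdot n^{-5/2}<\infty$. By re-rooting, a.s.\ every
face is enclosed by finitely many short cycles. Collapsing the maximal finite
parts leaves an infinite triangulation, which is the core seen from any of its
faces. By re-rooting again, the root face is such a face with positive
probability.

The number of edges of a finite core depends only on its size. So given its
size, the core of a uniform finite triangulation is uniform. The core is a
continuous function of $T$ in the local topology. In the limit its law is
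therefore a mixture of uniform finite laws and the UIPT of the next type.

Fix a hull of the infinite core. By the second property, the probability of
seeing it with prescribed blobs on its inner edges is proportional to
$\prod\rho_0^{\zeta_e}$. So the blobs are i.i.d. In type II they are free
triangulations of a 2-gon, which have the stated tail and have mean $1/3$ by
\cite[Proposition 5.1]{A}. In type I, with the notation of (\ref{eq:ab}), the
total weight of blobs is $1/(1-2a_0)=\sqrt3/y_0$. Hence
\[
\E e^{-\mu\zeta}=\frac{3/2}{\sqrt{2+\Upsilon_k(2k)}}=1-\frac\mu3+O(\mu^{3/2}),
\]
which gives the mean and the tail as in the proof of
Theorem~\ref{thm:hull}(i).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hull}--\ref{thm:boundary} for types II
and III]
Assume the theorems for $T$. They are almost sure statements, so they still
hold after conditioning on an infinite core.

The hull of radius $r$ in $T$ is the hull in $T'$ with the blobs of its inner
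edges inserted. So the two boundaries have the same length, and
Theorem~\ref{thm:boundary} holds for $T'$.

Let $N_r$ and $n_r$ be the volumes in $T$ and $T'$, either both of the hull or
both of the ball. We claim that a.s., with $\ep_r=O(r^{-1/30})$,
\begin{equation}\label{eq:transfer}
N_r\le(2+\ep_r)n_{r+2},\qquad
N_{r+\lceil\sqrt r\rceil+1}\ge(2-\ep_r)n_r .
\end{equation}
For any enumeration of the edges determined by $T'$, the
Marcinkiewicz--Zygmund law gives $\sum_{i\le m}\zeta_i=m/3+o(m^{3/4})$. By
Euler's formula, the number of inner edges of the hull in $T'$ lies between
$3n_{r-1}-3$ and $3n_r$. Since $n_r\ge r$, this proves (\ref{eq:transfer}) for
hulls.

For balls, let $E_r$ count the edges of $T'$ with an endpoint at distance at
most $r$, and let $G_r$ be the map induced on the vertices at distance at most
$r$. It has $3n_r-6-\sum_F(\deg F-3)$ edges, the sum being over its faces. If a
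face of $G_r$ is not a face of $T'$, then each of its corners contains an edge
to a vertex at distance $r+1$. It follows that $E_r\ge3n_r-6$. It also follows
that $G_r$ has at most $n_{r+1}-n_r$ faces of degree 2, and so at most
$3n_{r+1}$ edges. Hence $E_r\le3n_{r+2}$.

Enumerate the edges by their distance from the root. Then
$N_r\le n_r+\sum_{i\le E_r}\zeta_i$, which gives the first bound in
(\ref{eq:transfer}). For large $r$ we have $E_r\le3N_{r+2}\le r^5$. So a blob
with $i\le E_r$ and $\zeta_i\le i^{1/10}$ lies within distance $r+1+\sqrt r$ of
the root. Since $\sum_ii^{-29/30}\E[\zeta;\zeta>i^{1/10}]<\infty$, the blobs
with $i\le m$ and $\zeta_i>i^{1/10}$ a.s.\ contain $O(m^{29/30})$ vertices in
total. This gives the second bound.

Thus $N$ and $2n$ bound each other, up to a shift $O(\sqrt r)$ of the radius
and a relative error $O(r^{-1/30})$. In Theorems~\ref{thm:hull}(ii) and
\ref{thm:ball} the normalized quantity compared with $f$ is $O(\log\log r)$, so
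this error changes it by $o(1)$. Convergence of those series is unaffected by
replacing $f(r)$ with $f(2r)+1$ or $f(r/2)-1$. Convergence of the series in
Theorem~\ref{thm:hull}(i) is unaffected by multiplying $f$ or its argument by a
constant. So all the volume tests hold for $T'$, with $\nu$ doubled.
\end{proof}

\end{document}
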